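\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rad}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}
\title{Unconditional Almost Everywhere Convergence of Spline Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Burkholder's and L\'epingle's refinements of the martingale convergence theorem for splines with arbitrary knots. Let $P_n$ be the orthogonal projections onto an increasing sequence of tensor product spline spaces on $[0,1]^D$. Let $X$ be a UMD space and let $(g_n)$ be bounded in $L^1_X$ with $g_n=P_ng_{n+1}$. We show that $\sum a_n(g_n-g_{n-1})$ converges almost everywhere for every bounded scalar sequence $(a_n)$. The $r$-variation of the partial sums satisfies weak type $(1,1)$ and $L^p$ estimates whenever $r$ exceeds the cotype of $X$. The constants do not depend on the knots, and the UMD property is necessary.
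\end{abstract}
\maketitle

\section{Introduction}
This paper is about the quantitative and unconditional convergence of spline sequences that are bounded in $L^1$. As a guide we first list what happens for martingales. Let $X$ be a real Banach space, let $(g_n)_{n\ge1}$ be a sequence of $X$-valued functions and put $g_0=0$. A \emph{transform} of $(g_n)$ is a sequence
$$h_n=\sum_{m=1}^n a_m(g_m-g_{m-1}),\qquad n\ge0,$$
with numbers $|a_m|\le1$. Its \emph{$r$-variation} is the function
$$V_r(h)=\sup_{0\le n_0<n_1<\cdots}\Big(\sum_l\|h_{n_{l+1}}-h_{n_l}\|^r\Big)^{1/r},\qquad r<\infty .$$
It dominates $\sup_n\|h_n\|$, and $(h_n)$ converges wherever it is finite.
\begin{itemize}
\item[(M1)] All martingales bounded in $L^1_X$ converge almost everywhere if and only if $X$ has the Radon-Nikod\'ym property (RNP). See \cite{Pisier}.
\item[(M2)] All transforms of such martingales converge almost everywhere if and only if $X$ is a UMD space. In that case $\sup_n\|h_n\|$ satisfies weak type $(1,1)$ and $L^p$ estimates (Burkholder \cite{Burkholder}).
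\item[(M3)] If $X$ is UMD of cotype $r_0$ and $r>r_0$, these estimates hold for $V_r(h)$ (L\'epingle \cite{Lepingle}, Pisier and Xu \cite{PX}).
\end{itemize}

We turn to splines. Fix a dimension $D\ge1$ and orders $k_1,\dots,k_D\ge1$. In each coordinate $\nu$ take an increasing sequence of finite grids in $(0,1)$, with knots of multiplicity at most $k_\nu$. Let $P_n$ be the orthogonal projection onto the $n$th tensor product spline space on $[0,1]^D$. A \emph{spline sequence} is a sequence $(g_n)$ in $L^1_X$ with $P_ng_{n+1}=g_n$ for all $n\ge1$.

The spline version of (M1) is known. Building on \cite{Shadrin,PS}, M\"uller and Passenbrunner \cite{MP} proved for $D=1$ that spline sequences bounded in $L^1_X$ converge almost everywhere if $X$ has the RNP. Passenbrunner proved the converse \cite{PasRNP} and the case $D\ge2$ \cite{PasTensor}.

Only parts of (M2) were available. For $D=1$ and $X=\bR$, the $L^p$ estimate for transforms is due to Gevorkyan and Kamont \cite{GK} for order two and to Passenbrunner \cite{Pas14} for all orders. Its extension to UMD spaces is stated as an open problem in \cite{MP}; Kamont and M\"uller \cite{KM} had settled it for order two and special knots. The scalar weak type estimate was proved under geometric conditions on the grids, by Kamont and Keryan for $D=1$ (see \cite[Section 1]{PasMulti}) and by Passenbrunner \cite{PasMulti} for all $D$. Piecewise polynomials without smoothness conditions are treated, in the scalar case, in \cite{GKP}. We know of no version of (M3) for splines with arbitrary knots.

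Our main theorem gives (M2) and (M3) with no condition on the grids.

\begin{thm}[Unconditional Convergence Theorem]\label{thm:main}
Let $X$ be a UMD space of cotype $r_0$ and let $r_0<r<\infty$. Every transform $(h_n)$ of an $X$-valued spline sequence $(g_n)$ satisfies
\begin{align}
|\{V_r(h)>\lambda\}|&\le \frac C\lambda\,\sup_n\|g_n\|_{L^1_X},&&\lambda>0,\label{eq:weak}\\
\|V_r(h)\|_{L^p}&\le C_p\sup_n\|g_n\|_{L^p_X},&&1<p<\infty.\label{eq:strong}
\end{align}
The constants depend only on $X$, $r$, $D$, the orders and, in \eqref{eq:strong}, on $p$. In particular, if $(g_n)$ is bounded in $L^1_X$, each of its transforms converges almost everywhere.

Conversely, let $X$ be a Banach space, let $D=1$, and fix one order and one dense knot sequence. If all transforms of all spline sequences bounded in $L^1_X$ converge almost everywhere, then $X$ is UMD.
\end{thm}

For $X=\bR$ the theorem holds for all $r>2$, and this range is optimal. To our knowledge \eqref{eq:weak} and the convergence of transforms are new even for scalar piecewise linear splines on $[0,1]$. Inequality \eqref{eq:strong} solves the problem from \cite{MP}. At the end of Section \ref{sec:proof} we also remove the geometric conditions from the main theorem of \cite{PasMulti}.

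For UMD spaces, Theorem \ref{thm:main} contains the convergence theorems of \cite{MP,PasTensor}, and its proof does not use them. It says nothing about other spaces with the RNP. For martingales and $a_m\equiv1$, (M3) needs only martingale cotype $r_0$; we do not prove that extension for splines.

Several ideas are borrowed. Characteristic intervals come from \cite{GK,Pas14}. Expanding in martingale differences and separating the terms among finitely many filtrations goes back to Figiel \cite{Figiel}. We combine decoupling with cotype as Hyt\"onen does in \cite{Hytonen}. Our stopping time is a variant of the maximal function in \cite{PasTensor}, and we handle its overshoot as in Gundy's decomposition \cite{Gundy}. The estimates that replace regularity of the grids are Propositions \ref{prop:matrix} and \ref{prop:tails} and Lemma \ref{lem:decomp}.

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation and quotes the results we need. Section \ref{sec:char} studies characteristic intervals, and Section \ref{sec:Lp} proves the $L^p$ estimates in one variable. Section \ref{sec:tails} bounds the tails of orthonormal splines. Section \ref{sec:weak} contains the weak type estimate, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

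\section{Preliminaries}\label{sec:prelim}
\subsection{Basics about UMD spaces}
Our references are \cite{HNVW,Pisier}. Unless stated otherwise, $X$, $r_0$, $r$ are as in Theorem \ref{thm:main} and $1<p<\infty$. The constants in $\lesssim$ have the dependence allowed there. The space $X$ is reflexive and $K$-convex, and $X^*$ is UMD and so has finite cotype. For a finite family $(F_b)$ in $L^p_X$ and independent random signs $\eps_b$ we put
$$\rad{F_b}_p=\Big(\bE\Big\|\sum_b\eps_bF_b\Big\|_{L^p_X}^p\Big)^{1/p}.$$
The expectation includes any further random variables on which the $F_b$ depend. Kahane's contraction principle will be used without comment. We write $\av{F}_R$ for the mean of $F$ over $R$.

A \emph{tree} is a refining sequence of partitions (generations) of $[0,1)$ or $\bR$ into bounded intervals. A descendant of $Q$ has \emph{depth} $i$ in $Q$ if it lies $i$ generations below $Q$.

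\begin{thm}\label{thm:umd}
\begin{enumerate}[\rm(i)]
\item If the $E_b$ are conditional expectations with respect to members of one filtration, then $\rad{E_bF_b}_p\lesssim\rad{F_b}_p$.
\item If moreover $F_b=E_bF_b$, then $\rad{F_b}_p\lesssim\sup|\sum_b\int\langle F_b,F_b^*\rangle|$. The supremum is over $X^*$-valued $F_b^*=E_bF_b^*$ that vanish where $F_b$ does and satisfy $\rad{F_b^*}_{p'}\le1$.
\item There is $\alpha>0$ with the following property. Let $\xi_b$ be random variables, independent of the signs but not necessarily of each other, with $|\xi_b|\le1$ and $\bE|\xi_b|\le\eta$. Then for $x_b\in X$,
$$\bE\Big\|\sum_b\eps_b\xi_bx_b\Big\|^p\lesssim\eta^{\alpha p}\,\bE\Big\|\sum_b\eps_bx_b\Big\|^p.$$
\item For finitely many $Q$ in a tree, let $G_Q$ be supported in $Q$ and constant on each descendant of depth $i$. Let $z_Q$ be independent and uniformly distributed in $Q$. Then each of $\rad{G_Q}_p$ and $\rad{G_Q(z_Q)\one_Q}_p$ is $\lesssim i+1$ times the other.
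\item Every $X$-valued martingale $M$ satisfies $\|V_r(M)\|_p\lesssim\sup_n\|M_n\|_p$.
\end{enumerate}
\end{thm}
Here (i) is Bourgain's version of Stein's inequality, and (ii) follows from (i) and $K$-convexity. Part (iii) follows from \cite[Lemma 3.1]{HV}. Part (iv) is McConnell's decoupling inequality in the form \cite[Theorem 6.1]{Hytonen} if $i=1$; for larger $i$, split the generations modulo $i$. Part (v) is from \cite{PX}, since a UMD space of cotype $r_0$ has martingale cotype $r_0$. We decrease $\alpha$ when needed, so that it serves both $(X,p)$ and $(X^*,p')$.

\subsection{Tools from real analysis}
\begin{lem}\label{lem:intervals}
Let $I_b\subset H_b$ be finitely many intervals and let $x_b\in X$.
\begin{enumerate}[\rm(i)]
\item $\rad{\frac{|I_b|}{|H_b|}x_b\one_{H_b}}_p\lesssim\rad{x_b\one_{I_b}}_p$.
\item If $|I_b|\le2^{-l}|H_b|$ for all $b$, then $\rad{x_b\one_{I_b}}_p\lesssim2^{-\alpha l}\rad{x_b\one_{H_b}}_p$.
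\end{enumerate}
\end{lem}
\begin{proof}
Each $H_b$ lies in an interval of comparable length from one of three fixed dyadic systems. We treat these systems separately. Then (i) follows from Theorem \ref{thm:umd}(i).

In (ii) we may assume by (i) that $H_b$ is dyadic, and then that $I_b$ is a union of at most two descendants of depth $l$. Apply Theorem \ref{thm:umd}(iv) to $G_Q=\sum_{H_b=Q}\eps_bx_b\one_{I_b}$. This replaces $\one_{I_b}$ by $\one_{I_b}(z_{H_b})\one_{H_b}$ at the cost of a factor $l+1$. Now apply Theorem \ref{thm:umd}(iii) at each point and decrease $\alpha$.
\end{proof}

\begin{lem}\label{lem:bellman}
Let $(\mu_m)_{m=1}^N$ be a nonnegative martingale, let $j_m>0$ be numbers and put $\ell_m=\sum_{l\ge m}j_l$. For $1<p\le2$ and $\lambda>0$,
$$\sum_mj_m\,\bE\min(\lambda,\mu_m/\ell_m)^p\le\frac4{p-1}\lambda^{p-1}\,\bE\mu_1 .$$
\end{lem}
\begin{proof}
We may take $\lambda=1$. The function $\mathcal B(\mu,\ell)=\mu/(1+(\mu/\ell)^{p-1})$ is concave in $\mu$ and lies between $0$ and $\mu$. With $s=\mu/\ell$,
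$$\partial_\ell\mathcal B=\frac{(p-1)s^p}{(1+s^{p-1})^2}\ge\frac{p-1}4\min(1,s)^p .$$
So the $m$th term is at most $\frac4{p-1}\bE[\mathcal B(\mu_m,\ell_m)-\mathcal B(\mu_m,\ell_{m+1})]$, where $\mathcal B(\mu,0)=0$. By Jensen's inequality $\bE\mathcal B(\mu_m,\ell_{m+1})\ge\bE\mathcal B(\mu_{m+1},\ell_{m+1})$, and the sum telescopes.
\end{proof}

\subsection{Spline spaces}\label{sec:splines}
From here to the end of Section \ref{sec:tails} we work in one variable. Fix an order $k$ and knots $t_1,t_2,\dots$ in $(0,1)$, each occurring at most $k$ times. Put $\Delta_m=\{0,1,t_1,\dots,t_m\}$ for $m\ge0$. The half-open intervals between consecutive points of $\Delta_m$ are its \emph{atoms}, and $I_m(x)$ is the atom containing $x$. Any two atoms, of the same or of different grids, are nested or disjoint. Each estimate will involve only finitely many knots, so we may assume that $(t_i)$ is dense.

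For sets or points $E,F$, let $[E,F]$ be their convex hull and let $d_m(E,F)$ be the number of points of $\Delta_m$ in its interior. Let $P_m$ be the orthogonal projection onto the splines of order $k$ with knots $t_1,\dots,t_m$, and let $K_m$ be its kernel. Let $(N_{m,i})_i$ be the B-spline basis, normalized to form a partition of unity, with supports $\Sigma_{m,i}$ and dual basis $(N^*_{m,i})_i$.

\begin{thm}[{\cite[Theorem 1.2 and Lemma 2.1]{PS}}]\label{thm:PS}
There is $q\in(0,1)$, depending only on $k$, such that for atoms $I,I'$ of $\Delta_m$ and $x\in I$, $y\in I'$,
$$|K_m(x,y)|\lesssim\frac{q^{d_m(I,I')}}{|[I,I']|},\qquad |N^*_{m,i}(x)|\lesssim\frac{q^{d_m(I,\Sigma_{m,i})}}{|[I,\Sigma_{m,i}]|}.$$
\end{thm}
In particular $\|N^*_{m,i}\|_1\lesssim1$ and $P_m$ is uniformly bounded on $L^1_X$ and $L^\infty_X$, which is Shadrin's theorem \cite{Shadrin}. With the Hardy-Littlewood maximal function $\mathcal M$ we also get
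\begin{equation}\label{eq:HL}
\sup_{y\in I_m(x)}\|P_mf(y)\|\lesssim\mathcal M\|f\|(x).
\end{equation}

We define a tree of \emph{principal intervals}. Its root is $[0,1)$. The children of $Q$ are the maximal atoms, of any grid, that lie in $Q$ and have length at most $|Q|/2$. The parent of $R$ is denoted by $\pi R$. For an atom $I$, let $\widehat I$ be the smallest principal interval containing it. Then $|\widehat I|<2|I|$.

\begin{lem}\label{lem:colour}
For each $d\ge0$ there are at most $(2d+3)^2$ filtrations $(\cZ_m)$ of $[0,1)$, with $\cZ_m$ generated by a subset of $\Delta_m$, and a choice of \emph{active} atoms in each $\cZ_m$, with the following properties. Every active atom of $\cZ_m$ consists of $d+1$ atoms of $\Delta_m$. Every interval consisting of $d+1$ atoms of $\Delta_m$ is an active atom of $\cZ_m$ for exactly one of the filtrations.
\end{lem}
\begin{proof}
Colour the grid points with $2d+3$ colours in their order of appearance. Give each new point a colour different from those of its $d+1$ nearest neighbours on either side. Then in every $\Delta_m$ any $d+2$ consecutive points have distinct colours. For each pair of colours, let $\cZ_m$ be generated by the points of $\Delta_m$ having one of them. Call an atom of $\cZ_m$ active if it consists of $d+1$ atoms of $\Delta_m$ and its endpoints have these two colours.
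\end{proof}

\section{Characteristic intervals}\label{sec:char}
For $m\ge1$ we have $K_m(x,y)-K_{m-1}(x,y)=f_m(x)f_m(y)$, where $f_m$ is a spline with $\|f_m\|_2=1$ and $\int f_m=0$. The next lemma is essentially in \cite{Pas14}. We include a short proof.

\begin{lem}\label{lem:J}
There are atoms $J_m$ of $\Delta_m$ such that, with $\varphi_m=|J_m|^{1/2}f_m$:
\begin{enumerate}[\rm(i)]
\item $\sup_{J_m}|\varphi_m|\gtrsim1$, and $\sup_I|\varphi_m|\lesssim q^{d_m(I,J_m)}|J_m|/|[I,J_m]|$ for every atom $I$ of $\Delta_m$;
\item each principal interval equals $\widehat J_m$ for $\lesssim1$ values of $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Theorem \ref{thm:PS}, applied to $K_m$ and $K_{m-1}$, gives
\begin{equation}\label{eq:ff}
\sup_I|f_m|\,\sup_{I'}|f_m|\lesssim q^{d_m(I,I')}/|[I,I']|.
\end{equation}
Let $J_m$ maximize $e(I)=\int_If_m^2$. Then $e(I)^2\le e(I)e(J_m)\lesssim q^{2d_m(I,J_m)}$, so $e(I)\lesssim e(J_m)^{1/2}q^{d_m(I,J_m)/2}$. Summing over $I$ gives $e(J_m)\gtrsim1$. With \eqref{eq:ff} this proves (i).

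The atoms $J_m$ with $\widehat J_m=Q$ are longer than $|Q|/2$, so they decrease with $m$. Let $m\le n$ be two such indices. Since $f_m$ is a polynomial on $J_m$, we have $\int_{J_n}f_m^2\gtrsim1$. On the other hand $\sum_{m\le n}\int_{J_n}f_m^2\le\int_{J_n}K_n(x,x)\dif x\lesssim1$. This proves (ii).
\end{proof}

\begin{lem}\label{lem:pack}
Let $x\in[0,1]$ and $d,i\ge0$, and put $\eta_{d,i}=\min(1,2^d(3/4)^i)$. In the following sums only indices with $d_m(x,J_m)\le d$ are admitted.
\begin{enumerate}[\rm(i)]
\item For principal $Q$, $\sum\{|\widehat J_m|:\widehat J_m\text{ has depth $i$ in }Q\}\lesssim\eta_{d,i}|Q|$.
\item For every interval $H$, $\sum\{|J_m|:J_m\subset H\}\lesssim(d+1)|H|$.
\end{enumerate}
\end{lem}
\begin{proof}
In each principal interval mark the child nearest to $x$ (the one containing $x$, if there is one). For $R$ of depth $i$ in $Q$, let $n(R)$ count the unmarked intervals $R'$ with $R\subset R'\subsetneq Q$. A marked child covers at most half of its parent, so
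$$\sum_R2^{-n(R)}|R|\le(3/4)^i|Q|.$$
The endpoint of an unmarked $R'$ that faces $x$ is interior to $\pi R'$. Hence these $n(R)$ endpoints are distinct. If $R=\widehat J_m$, they belong to $\Delta_m$, and those different from $x$ are interior to $[x,J_m]$. Thus $n(R)\le d+1$, and (i) follows with Lemma \ref{lem:J}(ii).

The maximal intervals $J$ among those summed in (ii) are disjoint. Apply (i) to each $\widehat J$ and use $\sum_i\eta_{d,i}\lesssim d+1$.
\end{proof}

\section{Convergence in $L^p_X$}\label{sec:Lp}
We will expand $\varphi_m$ in the martingale differences of the principal tree. First we bound a majorant of the resulting matrix.

Let $R\ne[0,1)$ be principal and $m\ge1$. If $R$ is a union of atoms of $\Delta_m$, put $I=R$ and $\omega=1$. Otherwise $R$ is strictly contained in an atom $I$ of $\Delta_m$, so that $\pi R\subset\widehat I$, and we put $\omega=|\pi R|/|\widehat I|$. In both cases let $d$ be the smaller of the numbers $d_m(t,J_m)$, where $t$ is an endpoint of $I$. Define
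$$B_{R,m}=\omega\,q^d\,\frac{|J_m|}{|[I,J_m]|}.$$

\begin{prop}\label{prop:matrix}
Let $|u_{R,m}|\le B_{R,m}$. For finite families $\gamma_m\in X$ and $y_R\in X^*$,
$$\Big|\sum_{R,m}|R|\,u_{R,m}\langle\gamma_m,y_R\rangle\Big|\lesssim\rad{\gamma_m\one_{J_m}}_p\,\rad{y_R\one_R}_{p'} .$$
\end{prop}
\begin{proof}
By Lemma \ref{lem:J}(ii) we may assume that the intervals $\widehat J_m$ that occur are distinct. By Lemma \ref{lem:intervals}(i) it suffices to bound the sum by a constant when $\rad{\gamma_m\one_{\widehat J_m}}_p=\rad{y_R\one_R}_{p'}=1$.

\textsc{Step 1:} (Sorting the pairs.) Let $\mathcal P_j$ be the partition of $[0,1)$ into maximal principal intervals of length at most $2^{1-j}$. Every atom of length at most $2^{-j}$ lies in one member of $\mathcal P_j$. Given $(R,m)$, with $I$ and $d$ as above, define $j$ by $2^{-j-1}<|[I,J_m]|\le2^{-j}$. There are $Q,Q'\in\mathcal P_j$ with $R\subset I\subset Q$ and $\widehat J_m\subset Q'$. Let $i$ and $i'$ be the depths of $R$ in $Q$ and of $\widehat J_m$ in $Q'$. Define $l,l'\ge0$ by
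$$2^{-j-l}<|Q|\le2^{1-j-l},\qquad 2^{-j-l'}<|Q'|\le2^{1-j-l'}.$$

Fix $(d,i,i',l,l')$ and let $\Lambda$ be the corresponding part of the sum. We group its terms by $b=(Q,Q')$. Each of $Q$ and $Q'$ determines $j$. Choose an interval $H_b\supset Q\cup Q'$ of length $5\cdot2^{-j}$. If $Q\ne Q'$, there are $d$ atoms between $I$ and $J_m$, each of length at most $2^{-j}$. So at most $d$ members of $\mathcal P_j$ lie between $Q$ and $Q'$. Hence each $Q$, and each $Q'$, occurs in at most $2d+3$ pairs $b$.

\textsc{Step 2:} (An integral representation.) Put
$$G^*_Q=\sum_{R\text{ of depth $i$ in }Q}y_R\one_R,\qquad G_{Q'}=\sum_{\widehat J_m\text{ of depth $i'$ in }Q'}\gamma_m\one_{\widehat J_m}.$$
Define $\kappa_b$ on $Q\times Q'$ to be $q^{-d}u_{R,m}|H_b|/|\widehat J_m|$ on $R\times\widehat J_m$ if $(R,m)$ is a term of $\Lambda$ belonging to $b$, and zero elsewhere. Then $|\kappa_b|\lesssim\omega\le1$. Let $(z_Q)$ and $(z'_{Q'})$ be two independent families as in Theorem \ref{thm:umd}(iv). Then
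$$\Lambda=q^d\sum_b\frac{|Q||Q'|}{|H_b|}\,\bE\big[\kappa_b(z_Q,z'_{Q'})\,\langle G_{Q'}(z'_{Q'}),G_Q^*(z_Q)\rangle\big].$$
We claim that for all $z'\in Q'$ and $z\in Q$,
\begin{equation}\label{eq:sections}
\bE|\kappa_b(z_Q,z')|\lesssim2^{-i},\qquad \bE|\kappa_b(z,z'_{Q'})|\lesssim\eta_{d,i'} .
\end{equation}

Fixing $z'$ fixes $m$. At most two points $t\in\Delta_m$ have $d_m(t,J_m)=d$. So at most four intervals $R$ with $R=I$ contribute, each of length at most $2^{-i}|Q|$. The remaining $R$ lie in at most four atoms $I$. For each of these atoms $\sum_{R\subset I}\omega|R|\le\max|\pi R|\le2^{1-i}|Q|$. This is the first estimate.

Fixing $z$ fixes $R$. Every $m$ that contributes has $d_m(x,J_m)\le d+1$ for one of the two endpoints $x$ of $R$. The second estimate therefore follows from Lemma \ref{lem:pack}(i).

\textsc{Step 3:} (Summation.) By H\"older's inequality,
$$|\Lambda|\le q^d\,\rad{\tfrac{|Q'|}{|H_b|}\kappa_b(z_Q,z'_{Q'})G_{Q'}(z'_{Q'})\one_Q}_p\;\rad{G^*_Q(z_Q)\one_Q}_{p'},$$
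where both families are indexed by $b$. By Step 1 and Theorem \ref{thm:umd}(iv), the last factor is $\lesssim(d+1)(i+1)$.

In the other factor fix the variables $z'$. Theorem \ref{thm:umd}(iii) and \eqref{eq:sections} remove $\kappa_b$ and gain $2^{-\alpha i}$. Lemma \ref{lem:intervals}(ii) replaces $\one_Q$ by $\one_{H_b}$ and gains $2^{-\alpha l}$. Lemma \ref{lem:intervals}(i) replaces $\frac{|Q'|}{|H_b|}\one_{H_b}$ by $\one_{Q'}$. What remains is $\rad{G_{Q'}(z'_{Q'})\one_{Q'}}_p\lesssim(d+1)(i'+1)$.

The same argument works with the roles of $Q$ and $Q'$ exchanged. Thus
$$|\Lambda|\lesssim q^d(d+1)^2(i+1)(i'+1)\min\big(2^{-\alpha(i+l)},\ \eta_{d,i'}^\alpha2^{-\alpha l'}\big).$$
Bound the minimum by the geometric mean. Since $\sum_{i'}(i'+1)\eta_{d,i'}^{\alpha/2}\lesssim(d+1)^2$, the sum over all five parameters converges.
\end{proof}

\begin{thm}\label{thm:Lp}
Let $\gamma_1,\dots,\gamma_N\in X$ and $h_n=\sum_{m\le n}\gamma_m\varphi_m$.
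\begin{enumerate}[\rm(i)]
\item $\|V_r(h)\|_p\lesssim\rad{\gamma_m\one_{J_m}}_p$.
\item If $\gamma_m=|J_m|^{-1}\int f\varphi_m$ with $f\in L^p_X$, then $\rad{\gamma_m\one_{J_m}}_p\lesssim\|f\|_p$.
\end{enumerate}
\end{thm}
\begin{proof}
\textsc{Step 1:} (The full sum.) Put $\beta_{R,m}=\av{\varphi_m}_R-\av{\varphi_m}_{\pi R}$ if $\pi R$ is strictly contained in an atom of $\Delta_m$, and $\beta_{R,m}=\av{\varphi_m}_R$ otherwise. We check that
\begin{equation}\label{eq:beta}
|\beta_{R,m}|\lesssim B_{R,m}
\end{equation}
by means of Lemma \ref{lem:J}(i). If $R$ is strictly contained in an atom $I$, then either $\pi R=\widehat I$ and $\omega=1$, or $\pi R\subsetneq I$ and Markov's inequality for polynomials supplies the factor $\omega$. If $R$ is a union of atoms and contains $J_m$, then $|\int_R\varphi_m|=|\int_{R^c}\varphi_m|\lesssim q^d|J_m|$. If $R$ is a union of atoms $I'$ and is disjoint from $J_m$, sum over these atoms and use $|I'|/|[I',J_m]|\le|R|/|[R,J_m]|$.

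Let $\psi$ be $X^*$-valued and constant on the principal intervals of some generation. Put $y_R=\av{\psi}_R-\av{\psi}_{\pi R}$. By the UMD property $\rad{y_R\one_R}_{p'}\lesssim\|\psi\|_{p'}$. Since $\int\varphi_m=0$ and $\sum_{\pi R=Q}|R|y_R=0$ for each $Q$, we have
$$\int\langle h_N,\psi\rangle=\sum_{R,m}|R|\beta_{R,m}\langle\gamma_m,y_R\rangle .$$
Such $\psi$ are dense, so Proposition \ref{prop:matrix} gives
\begin{equation}\label{eq:synth}
\|h_N\|_p\lesssim\rad{\gamma_m\one_{J_m}}_p .
\end{equation}
For $\gamma_m$ as in (ii) and $\zeta_m\in X^*$ we have $\sum|J_m|\langle\gamma_m,\zeta_m\rangle=\int\langle f,\sum\zeta_m\varphi_m\rangle$. So (ii) follows from Theorem \ref{thm:umd}(ii) and from \eqref{eq:synth} for $X^*$.

\textsc{Step 2:} (The variation.) Put $\Theta_R=\max\{\|\sum_mu_m\gamma_m\|:|u_m|\le B_{R,m}\}$, and $\Theta_R=0$ for the root. Choose maximizing coefficients for each $R$. Cotype $r_0$, Theorem \ref{thm:umd}(ii) and Proposition \ref{prop:matrix} then give
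\begin{equation}\label{eq:Theta}
\Big\|\Big(\sum_R\Theta_R^{r_0}\one_R\Big)^{1/r_0}\Big\|_p\lesssim\rad{\gamma_m\one_{J_m}}_p .
\end{equation}
Fix $x$. Let $R_0\supset R_1\supset\cdots$ be the principal intervals containing $x$, and put $M_\ell(x)=\av{h_N}_{R_\ell}$. Say that $n$ has level $\ell$ if $\widehat{I_n(x)}=R_\ell$. If $m$ has level $\ell$, then $R_{\ell+1}\subsetneq I_m(x)$ and
\begin{equation}\label{eq:level}
|\varphi_m(x)|\lesssim B_{R_{\ell+1},m}.
\end{equation}
For $n$ of level $\ell$ write
$$h_n(x)-M_\ell(x)=\sum_{m\le n}\gamma_m\big(\varphi_m(x)-\av{\varphi_m}_{R_\ell}\big)-\sum_{m>n}\gamma_m\av{\varphi_m}_{R_\ell}.$$
If $R_\ell\subsetneq I_m(x)$, then $m\le n$, and the coefficient of $\gamma_m$ is $\lesssim B_{R_\ell,m}$ by Markov's inequality. Otherwise $R_\ell$ is a union of atoms of $\Delta_m$. Then \eqref{eq:beta} bounds $\av{\varphi_m}_{R_\ell}$, which vanishes if $\ell=0$. If in addition $m\le n$, then $m$ has level $\ell$ and \eqref{eq:level} applies. Hence
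$$\|h_n(x)-M_\ell(x)\|\lesssim\Theta_{R_\ell}+\Theta_{R_{\ell+1}}.$$

Now let $n_0<n_1<\cdots$. Consider the increments $h_{n_{l+1}}(x)-h_{n_l}(x)$ with both indices of level $\ell$. By \eqref{eq:level}, every signed sum of them has norm $\lesssim\Theta_{R_{\ell+1}}$. By cotype, so does their $\ell^{r_0}$-sum. The other increments are compared with increments of $M$, and each level is an endpoint of at most two of them. We obtain
\begin{equation}\label{eq:pointwise}
V_r(h)(x)\lesssim V_r(M)(x)+\Big(\sum_\ell\Theta_{R_\ell}^{r_0}\Big)^{1/r_0}.
\end{equation}
Since $M$ is a martingale, (i) follows from Theorem \ref{thm:umd}(v), \eqref{eq:synth} and \eqref{eq:Theta}.
\end{proof}

\section{A B-spline estimate}\label{sec:tails}
Lemma \ref{lem:J} alone would lose a logarithm in the weak type estimate when knots accumulate beside a long atom. We recover it from the fact that a cluster of knots nearly decouples its two sides.

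Let $t\in\Delta_m\cap(0,1)$. List the knots as $s_1\le s_2\le\cdots$ with multiplicities, counting $0$ and $1$ each $k$ times. Let $l$ be the last index with $s_l=t$. Put $\Gamma=[s_{l-k+1},t]$ and $\delta_m(t)=|\Gamma|$. This number does not increase with $m$. Call $N_{m,i}$ a \emph{left} B-spline if its support lies in $[0,t]$. The other B-splines vanish to the left of $\Gamma$.

\begin{lem}\label{lem:gap}
For $y<t$ and $\delta=\delta_m(t)$,
$$\sum_{\rm left}N_{m,i}(y)\lesssim\min\Big(1,\frac{t-y}\delta\Big),\qquad\int_t^1|K_m(y,x)|\dif x\lesssim\frac{\delta}{|[I_m(y),t]|}.$$
\end{lem}
\begin{proof}
If $\delta>0$, the sum of the left B-splines is continuous and vanishes at $t$. Its derivative is $-(k-1)/\delta$ times a B-spline of order $k-1$. This gives the first estimate.

For the second we omit the index $m$ and put $I=I_m(y)$. If $I\subset\Gamma$, it follows from Shadrin's theorem. So let $I$ lie to the left of $\Gamma$. Take $\psi$ supported in $[t,1]$ with $|\psi|\le1$. The B-spline coefficients of $P\psi$ are $\lesssim1$. Write $P\psi=s^-+s^+$, where $s^-$ collects the left B-splines. For a left $N_i$ we have $\int N_iP\psi=0$, so $\int s^-N_i=-\int s^+N_i$. For the other $N_i$ the product $s^-N_i$ is supported in $\Gamma$. In both cases $|\int s^-N_i|\lesssim|\Gamma\cap\Sigma_i|$, and this vanishes for all but $2k$ indices. Therefore
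$$|P\psi(y)|=|s^-(y)|=\Big|\sum_iN_i^*(y)\int s^-N_i\Big|\lesssim\sum_i\frac{|\Gamma\cap\Sigma_i|}{|[I,\Sigma_i]|}.$$
Each nonzero term is at most $2\delta/(|[I,\Sigma_i]|+\delta)\le2\delta/|[I,t]|$.
\end{proof}

Write $\varphi_m=\sum_ic_{m,i}N_{m,i}$. By \cite[Chapter 5, Lemma 4.1]{DL}, $|c_{m,i}|$ is $\lesssim$ the supremum of $|\varphi_m|$ on a longest atom in $\Sigma_{m,i}$. So Lemma \ref{lem:J} gives
\begin{equation}\label{eq:coef}
|c_{m,i}|\lesssim q^{d_m(\Sigma_{m,i},J_m)}\frac{|J_m|}{|[\Sigma_{m,i},J_m]|}.
\end{equation}

\begin{prop}\label{prop:tails}
Let $y\in(0,1)$ be different from all knots. Let $O_m$, $m_0\le m\le N$, be an increasing sequence of intervals containing $y$, where $O_m$ is a union of atoms of $\Delta_m$. Then
$$\sum_m\ \sum_{i:\,[\Sigma_{m,i},J_m]\subset \overline{O}_m}\frac{|c_{m,i}|}{|J_m|}N_{m,i}(y)\int_{O_m^c}|\varphi_m|\lesssim1 .$$
\end{prop}
\begin{proof}
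By symmetry we consider only the integral to the right of $t_m^*=\sup O_m$, and we may assume $t^*_m<1$. Let $n_m$ be the number of points of $\Delta_m$ in $(y,t^*_m]$. Let $e_m\ge n_m$ be the number of atoms that meet the interior of the convex hull of $J_m\cup\{y,t^*_m\}$. For each $m$ at most $k$ terms are nonzero. By \eqref{eq:coef} and Lemma \ref{lem:J}, each is
\begin{equation}\label{eq:crude}
\lesssim q^{e_m}|J_m|/|[\Sigma_{m,i},J_m]|\le q^{n_m}.
\end{equation}

Fix $n\ge1$. The indices with $n_m=n$ are consecutive, and for them the set $\Delta_m\cap(y,t_m^*]$ does not depend on $m$. Set aside the first of these indices and those with $J_m\subset(y,t_m^*]$. By Lemma \ref{lem:J}(ii) there are $\lesssim n$ of them, so they contribute $\lesssim nq^n$. For the remaining $m$, the atom $J_m$ contains $y$ or lies to its left.

Fix one of the $n$ points $t$ of the above set. Let $\vartheta_m$ be the sum of the terms with $\sup\Sigma_{m,i}=t$. It suffices to show that $\sum_m\vartheta_m\lesssim q^{n/4}$, the sum being over the remaining $m$.

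Put $\epsilon=t-y$, $\ell_m=|[J_m,t]|\ge\epsilon$ and $\delta_m=\delta_m(t)$. Choose $z\in J_m$ with $|\varphi_m(z)|\gtrsim1$. Then $|\varphi_m|\lesssim|J_m|\,|K_m(z,\cdot)-K_{m-1}(z,\cdot)|$. Since $t\in\Delta_{m-1}$, Lemma \ref{lem:gap} applies to both kernels and gives
$$\int_t^1|\varphi_m|\lesssim|J_m|\min(1,\delta_{m-1}/\ell_m).$$
With \eqref{eq:coef} and the first part of Lemma \ref{lem:gap} we get
$$\vartheta_m\lesssim\frac{|J_m|}{\ell_m}\,g_m,\qquad g_m=\min\Big(1,\frac\epsilon{\delta_m}\Big)\min\Big(1,\frac{\delta_{m-1}}{\ell_m}\Big).$$
Taking the geometric mean with \eqref{eq:crude} yields $\vartheta_m\lesssim q^{e_m/2}g_m^{1/2}|J_m|/\ell_m$.

If $\delta_{m-1}\le2\delta_m$, then $g_m\le2\epsilon/\ell_m$. By Lemma \ref{lem:pack}(ii), the indices of this kind with $e_m=e$ and $2^j\epsilon\le\ell_m<2^{j+1}\epsilon$ contribute $\lesssim(e+1)q^{e/2}2^{-j/2}$. Sum over $e\ge n$ and $j\ge0$.

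Along the indices with $\delta_{m-1}>2\delta_m$, the numbers $\delta_m$ decrease geometrically, and $g_m\le\min(1,\epsilon/\delta_m,\delta_{m-1}/\epsilon)$. So $\sum g_m^{1/2}\lesssim1$ over these indices, and they contribute $\lesssim q^{n/2}$.
\end{proof}

\section{A weak type estimate}\label{sec:weak}
Write $x=(x_1,x')\in[0,1]\times\Omega$ with $\Omega=[0,1]^{D-1}$, which is a point if $D=1$. In the first variable we keep the notation of the previous sections, and $k$ now denotes the largest order. Let $(\cZ_m)_{m=0}^N$ be a filtration of $\Omega$ by finite partitions into rectangles, with $\cZ_0$ trivial. Let $E_m$ be its conditional expectations and $W_m(x')$ the atom of $\cZ_m$ containing $x'$.

\begin{defin}
Functions $w_1,\dots,w_N$ on $\Omega$ with $|w_m|\le1$ are \emph{$L$-admissible}, where $L\ge1$, if for every $x'$ there are random variables $v_1,\dots,v_N$, bounded by $L$, with the following property. For all $n$ and $y'\in W_n(x')$ there is a random variable $\theta$ with $|\theta|\le L$ and
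$$\bE[\theta v_m]=w_m(y')\qquad\text{for all }m\le n .$$
\end{defin}

Thus one family of multipliers reproduces the values of $(w_m)$ at all nearby points, however small the atom of the spline grid on which they are taken.

\begin{lem}\label{lem:decomp}
In each of the variables $x_2,\dots,x_D$ let nested grids, indexed by $m$, be given. Let $T_m$ be integral operators on $\Omega$ and let $0<\rho<1$. Suppose that for all cells $\prod I_\nu\ni x'$ and $\prod I'_\nu\ni y'$ of the $m$th grid, the kernel of $T_m$ is a polynomial of degree less than $k$ in each $y_\nu$, and
\begin{equation}\label{eq:kernel}
|T_m(x',y')|\le\prod_{\nu=2}^D\frac{\rho^{d_m(I_\nu,I'_\nu)}}{|[I_\nu,I'_\nu]|}.
\end{equation}
Then there are countably many filtrations $(\cZ^s_m)$, $L_s$-admissible sequences $(w^s_m)$, functions $|\sigma^s_m|\le1$ and numbers $c_s>0$ such that
$$T_m\psi=\sum_sc_s\,\sigma_m^s\,E^s_m(w_m^s\psi)\quad\text{for all $m$},\qquad\sum_sc_s^{1/2}L_s^4\le C(\rho,k,D).$$
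\end{lem}
\begin{proof}
For a principal interval $Q$, let $u_Q$ be the continuous function that is $0$ to the left of $Q$, affine on $Q$ and $1$ to its right. Split the kernel according to the following data in each coordinate $\nu$:
\begin{itemize}
\item the number $d_\nu=d_m(I_\nu,I'_\nu)$ and the side of $I_\nu$ on which $I'_\nu$ lies;
\item the filtration of Lemma \ref{lem:colour} in which $[I_\nu,I'_\nu]$ is active;
\item the exponent $\beta<k$, after expanding in powers $u_Q(y_\nu)^\beta$ with $Q=\widehat{I'_\nu}$.
\end{itemize}
Let $s$ denote these data. Since $|\widehat{I'_\nu}|<2|I'_\nu|$, the coefficients of the expansion obey \eqref{eq:kernel} up to a constant. So each piece has the stated form, with $c_s=C\rho^{d_2+\dots+d_D}$ and a product filtration. The function $w^s_m$ is a tensor product. Each factor vanishes on inactive atoms. On an active atom it equals $\one_{I'}u_{\widehat{I'}}^\beta$, where $I'$ is the first grid atom in it (or the last, according to $s$).

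The number of $s$ with given $(d_\nu)$ is polynomial in $(d_\nu)$. Admissibility passes to tensor products, by independence. It therefore suffices to show, in one variable, that $(w_m)$ is $e^{2k}(d+2)^k$-admissible. We treat the case of first atoms.

Let $\mathcal U$ consist of the functions $\one_{[0,t)}$, one for each grid point $t$, and of $k-1$ labelled copies of each $u_Q$. Fix $x$. If $W_m(x)$ is active, then on it $w_m=\prod_{\phi\in\mathcal U_m}\phi$. Here $\mathcal U_m\subset\mathcal U$ consists of $\beta$ copies of $u_{\widehat{I'}}$ and, if $d>0$, the step function at the right endpoint of $I'$. With independent signs $\eps_\phi$ put
$$v_m=\prod_{\phi\in\mathcal U_m}\big(\phi(x)+(d+1)\eps_\phi\big).$$
If $W_m(x)$ is inactive, put $v_m=0$ and $\mathcal U_m=\emptyset$. Given $n$ and $y\in W_n(x)$, define the Riesz product
$$\theta=\prod_{\phi\in\mathcal U_1\cup\dots\cup\mathcal U_n}\Big(1+\eps_\phi\frac{\phi(y)-\phi(x)}{d+1}\Big).$$
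Then $|v_m|\le(d+2)^k$ and $\bE[\theta v_m]=w_m(y)$ for $m\le n$.

To bound $\theta$, let $n_0\le n$ be the last index for which $W_{n_0}(x)$ is active; if there is none, $\theta=1$. This interval contains $x$ and $y$ and consists of $d+1$ atoms $A$ of the $n_0$th grid. At most $d$ of the step functions in the product separate $x$ from $y$. Each $u_Q$ in the product is constant on $A$ unless $Q\supset A$, and $\sum_{Q\supset A}|A|/|Q|\le2$. Hence $\sum|\phi(y)-\phi(x)|\le2k(d+1)$, and $|\theta|\le e^{2k}$.
\end{proof}

Let $(w_m)$ be $L$-admissible and let $\sigma_m$ be measurable functions on $\Omega$ with $|\sigma_m|\le1$. For $f\in L^1_X([0,1]^D)$ and $n\le N$ put
\begin{equation}\label{eq:model}
\begin{aligned}
\gamma_m(x')&=\frac1{|J_m|}\int_0^1\varphi_m(y_1)\,E_m\big(w_mf(y_1,\cdot)\big)(x')\dif y_1,\\
U_nf(x)&=\sum_{m\le n}\sigma_m(x')\gamma_m(x')\varphi_m(x_1).
\end{aligned}
\end{equation}

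\begin{prop}\label{prop:model}
We have $\|V_r(Uf)\|_p\lesssim\|f\|_p$ for $1<p<\infty$, and
$$|\{V_r(Uf)>\lambda\}|\lesssim L^4\|f\|_1/\lambda,\qquad\lambda>0.$$
\end{prop}
\begin{proof}
For the first estimate apply Theorem \ref{thm:Lp}(i) in $x_1$. Then remove $\sigma_m$, $E_m$ and $w_m$ by the contraction principle and Theorem \ref{thm:umd}(i) in $x'$. Finally apply Theorem \ref{thm:Lp}(ii) in $x_1$.

For the second we may assume $\|f\|_1\le\lambda$. Fix $p\in(1,2]$ such that $X^*$ has cotype $p'$.

\textsc{Step 1:} (A stopping time.) Let $\cH_m$ be generated by the rectangles $I\times W$, where $I$ is an atom of $\Delta_m$ and $W$ an atom of $\cZ_m$. For each $x'$ define a measure on $[0,1]$ by
$$\mu_m(A)=\mu_m(A,x')=\int_AE_m\|f(y_1,\cdot)\|(x')\dif y_1 .$$
Let $\tau(x)$ be the first $m\le N$ for which some atom $I'$ of $\Delta_m$ satisfies
$$\mu_m(I',x')>\lambda\,q^{-d_m(I,I')/2}\,|[I,I']|,\qquad I=I_m(x_1).$$
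Put $\tau(x)=\infty$ if there is no such $m$. This is a stopping time for $(\cH_m)$ with $\tau\ge1$, and
\begin{equation}\label{eq:bounded}
\bE(\|f\|\,|\,\cH_m)\le\lambda\quad\text{on }\{\tau>m\}.
\end{equation}
If $\tau(x)=m$ and $d=d_m(I,I')$, the mean of $\|f\|$ over $[I,I']\times W_m(x')$ exceeds $\lambda q^{-d/2}$. By Lemma \ref{lem:colour} this rectangle is an atom in one of at most $(2d+3)^2$ filtrations. Doob's inequality gives
\begin{equation}\label{eq:exc}
|\{\tau<\infty\}|\le\sum_d(2d+3)^2q^{d/2}\,\|f\|_1/\lambda\lesssim\|f\|_1/\lambda .
\end{equation}
The atoms of $\cH_n$ contained in $\{\tau=n\}$, $n\le N$, are called \emph{stopping rectangles}. They partition $\{\tau<\infty\}$.

Put $G_m(x')=\{x_1:\tau(x_1,x')>m\}$. This is a union of atoms of $\Delta_m$, it decreases with $m$, and it depends only on $W_m(x')$. Call $m$ \emph{good} at $x'$ if $J_m\subset G_m(x')$, and \emph{bad} otherwise. Let $\chi_m(x')$ be the indicator of goodness. We will prove
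\begin{align}
\int_\Omega\sum_{m\text{ bad}}\|\gamma_m\|\int_{G_m}|\varphi_m|\dif x_1\dif x'&\lesssim\|f\|_1,\label{eq:bad}\\
\rad{\chi_m(x')\gamma_m(x')\one_{J_m}(x_1)}_p&\lesssim L^2\big(\lambda^{p-1}\|f\|_1\big)^{1/p}.\label{eq:good}
\end{align}
By \eqref{eq:bad}, the $r$-variation of the bad terms in \eqref{eq:model} has integral $\lesssim\|f\|_1$ over $\{\tau=\infty\}$. By \eqref{eq:good} and Theorem \ref{thm:Lp}(i), the $p$th power of the $r$-variation of the good terms has integral $\lesssim L^4\lambda^{p-1}\|f\|_1$. Chebyshev's inequality and \eqref{eq:exc} then finish the proof.

\textsc{Step 2:} (Proof of \eqref{eq:bad}.) We have
$$\|\gamma_m\|\le\sum_i\frac{|c_{m,i}|}{|J_m|}\int N_{m,i}\dif\mu_m .$$
Suppose first that $[\Sigma_{m,i},J_m]$ contains an atom lying in $G_m$. The definition of $\tau$ then gives $\mu_m(\Sigma_{m,i})\lesssim\lambda q^{-d_m(\Sigma_{m,i},J_m)/2}|[\Sigma_{m,i},J_m]|$. By \eqref{eq:coef}, these $i$ contribute $\lesssim\lambda$ to the above sum.

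If $m$ is bad at $x'$, there is a stopping rectangle $A\times W$ with $x'\in W$, $J_m\subset A$ and $A\cap G_m=\emptyset$. Hence $\int_{G_m}|\varphi_m|\lesssim|J_m|\sum_tq^{d_m(t,J_m)}$, where $t$ runs over the two endpoints of $A$. By Lemma \ref{lem:pack}(ii), the sum of these quantities over $m$ with $J_m\subset A$ is $\lesssim|A|$. So the terms considered so far contribute $\lesssim\lambda|\{\tau<\infty\}|\lesssim\|f\|_1$ to \eqref{eq:bad}.

In the remaining terms, $[\Sigma_{m,i},J_m]$ contains no atom of $G_m$. All factors other than $\mu_m$ are $\cZ_m$-measurable in $x'$. Under the integral over $\Omega$ we may therefore replace $\dif\mu_m(y_1)$ by $\|f(y_1,x')\|\dif y_1$. Fix $(y_1,x')$. Only $m\ge\tau(y_1,x')$ contribute. Apply Proposition \ref{prop:tails}, with $O_m$ the component of the complement of $G_m(x')$ that contains $y_1$. It shows that these terms also contribute $\lesssim\|f\|_1$.

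\textsc{Step 3:} (Reduction of \eqref{eq:good}.) We use Theorem \ref{thm:umd}(ii) for $(\cH_m)$. Let $\zeta_m:\Omega\to X^*$ be $\cZ_m$-measurable, with $\zeta_m=\chi_m\zeta_m$ and $\rad{\zeta_m(x')\one_{J_m}(x_1)}_{p'}\le1$. We have to bound
$$\sum_m|J_m|\int_\Omega\langle\gamma_m,\zeta_m\rangle=\int\langle f,\Phi_N\rangle,\qquad\Phi_n(y)=\sum_{m\le n}\varphi_m(y_1)w_m(y')\zeta_m(y').$$
Define the increasing, $(\cH_n)$-adapted sequence
$$\Phi_n^*(x)=\max_{m\le n}\ \sup\{\|\Phi_m(y)\|:y\in I_m(x_1)\times W_m(x')\}.$$
Fix $x'$, take $(v_m)$ from the definition of admissibility, and put $\Psi=\sum_mv_m\zeta_m(x')\varphi_m$. For $y'\in W_m(x')$ we have $\Phi_m(y)=\bE[\theta\,P_m\Psi(y_1)]$. By \eqref{eq:HL}, $\Phi_N^*(x)\lesssim L\,\bE\,\mathcal M\|\Psi\|(x_1)$. The maximal theorem and \eqref{eq:synth} for $X^*$ give
\begin{equation}\label{eq:Phistar}
\|\Phi_N^*\|_{p'}\lesssim L^2 .
\end{equation}

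Now $|\int\langle f,\Phi_N\rangle|\le S_1+S_2+S_3$, where
$$S_1=\int_{\tau=\infty}\|f\|\Phi_N^*,\quad S_2=\sum_n\int_{\tau=n}\|f\|\Phi^*_{n-1},\quad S_3=\sum_m\int_{\tau\le m}\|f\|\,|\varphi_m|\,\|\zeta_m\| .$$
In $S_1$ we may replace $\|f\|$ by $\bE(\|f\|\,|\,\cH_N)$. So \eqref{eq:bounded} and \eqref{eq:Phistar} give $S_1\lesssim L^2(\lambda^{p-1}\|f\|_1)^{1/p}$.

Put $\xi_n=\bE(\|f\|\one_{\{\tau=n\}}\,|\,\cH_{n-1})$ and $\xi=\sum_n\xi_n$. Then $S_2\le\int\xi\,\Phi_N^*$ and $\int\xi\le\|f\|_1$. By \eqref{eq:bounded}, $\bE(\sum_{l\ge n}\xi_l\,|\,\cH_{n-1})\le\lambda$. Hence
$$\int\xi^2\le2\sum_n\int\xi_n\sum_{l\ge n}\xi_l\le2\lambda\|f\|_1 .$$
H\"older's inequality gives $\int\xi^p\lesssim\lambda^{p-1}\|f\|_1$, so $S_2$ obeys the same bound as $S_1$.

Finally $S_3=\sum_m|J_m|\int_\Omega\|\zeta_m\|Y_m$, where $Y_m=\chi_m|J_m|^{-1}\int_{G_m^c}|\varphi_m|\dif\mu_m$. Since $X^*$ has cotype $p'$, we have $\sum_m|J_m|\int\|\zeta_m\|^{p'}\lesssim1$. It remains to prove
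\begin{equation}\label{eq:Y}
\sum_m|J_m|\int_\Omega Y_m^p\lesssim\lambda^{p-1}\|f\|_1 .
\end{equation}

\textsc{Step 4:} (Proof of \eqref{eq:Y}.) Let $m$ be good at $x'$. Then $q^{d_m(I,J_m)/2}\mu_m(I)\le\lambda|[I,J_m]|$ for every atom $I$ of $\Delta_m$. Lemma \ref{lem:J} and Jensen's inequality give
$$Y_m^p\lesssim\sum_{I\subset G_m^c}q^{d_m(I,J_m)/2}\min\Big(\lambda,\frac{\mu_m(I)}{|[I,J_m]|}\Big)^p .$$
Each $I$ here lies in the first side $A$ of a stopping rectangle $A\times W\subset\{\tau=n\}$ with $x'\in W$ and $n\le m$. The atom $J_m$ is disjoint from $A$. If $t$ is the endpoint of $A$ facing $J_m$, the atoms $I\subset A$ together contribute
$$\lesssim q^{d_m(t,J_m)/2}\min\big(\lambda,\mu_m(A)/|[t,J_m]|\big)^p .$$

Fix the stopping rectangle, one of the endpoints $t$, and $d\ge0$. Let $\mathcal N$ be the set of $m\in[n,N]$ for which $J_m$ lies outside $A$ on the side of $t$ and $d_m(t,J_m)=d$. If $m\le l$ are in $\mathcal N$, then $J_l\subset[t,J_m]$, because the grids are nested. By Lemma \ref{lem:pack}(ii),
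$$\ell_m:=\sum_{l\in\mathcal N,\ l\ge m}|J_l|\lesssim(d+1)\,|[t,J_m]| .$$
The functions $\mu_m(A,\cdot)$, $m\ge n$, form a martingale on $W$. So Lemma \ref{lem:bellman} gives
$$\sum_{m\in\mathcal N}|J_m|\int_W\min\Big(\lambda,\frac{\mu_m(A)}{|[t,J_m]|}\Big)^p\lesssim(d+1)^p\lambda^{p-1}\int_{A\times W}\|f\| .$$
Multiply by $q^{d/2}$ and sum over $d$, $t$ and the disjoint stopping rectangles. This proves \eqref{eq:Y}.
\end{proof}

\section{Proof of the Unconditional Convergence Theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
\textsc{Part 1:} (The inequalities.) By monotone convergence it suffices to treat $g_1,\dots,g_N$. Then $g_n=P_nf$ with $f=g_N$. Refine the sequence of grids so that it starts without knots and each step adds one knot in one coordinate. Repeat the multipliers accordingly. This can only increase $V_r(h)$. The initial projection onto polynomials contributes $\lesssim\|f\|_1$ at every point.

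Split the remaining sum according to the coordinate in which the knot is added. Since $V_r$ is subadditive, it suffices to treat the first coordinate. Its $m$th step contributes
$$\frac{\varphi_m(x_1)}{|J_m|}\int_0^1\varphi_m(y_1)\,T_m\big(f(y_1,\cdot)\big)(x')\dif y_1 .$$
Here $T_m$ is a number in $[-1,1]$ times the current spline projection in the other variables. By Theorem \ref{thm:PS}, a fixed multiple of $T_m$ satisfies the hypotheses of Lemma \ref{lem:decomp}. So the partial sums equal $\sum_sc_sU^s_nf$, with $U^s$ as in \eqref{eq:model}, and their $r$-variation is at most $\sum_sc_sV_r(U^sf)$.

Now \eqref{eq:strong} follows from Proposition \ref{prop:model} and the triangle inequality. With $c=\sum_sc_s^{1/2}$, the same proposition gives
$$\Big|\Big\{\sum_sc_sV_r(U^sf)>\lambda\Big\}\Big|\le\sum_s\Big|\Big\{V_r(U^sf)>\frac\lambda{c\,c_s^{1/2}}\Big\}\Big|\lesssim\frac{\|f\|_1}\lambda\sum_sc_s^{1/2}L_s^4 .$$
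This proves \eqref{eq:weak}. If $(g_n)$ is bounded in $L^1_X$, it follows that $V_r(h)<\infty$ almost everywhere, so $(h_n)$ converges almost everywhere.

\textsc{Part 2:} (The converse.) Suppose that $X$ is not UMD. Then the weak type inequality for transforms fails already for finite Paley-Walsh martingales; see \cite{Burkholder} and \cite[Chapter 5]{Pisier}. So for each $j$ there is such a martingale, starting at $0$, of $L^1_X$-norm at most $2^{-j}p_j$. Here $p_j>0$ is the probability that the maximal function of one of its transforms exceeds $1$. Concatenate $\lceil1/p_j\rceil$ independent copies for each $j$. The result is a Paley-Walsh martingale that is bounded in $L^1_X$. By the Borel-Cantelli lemma it has a transform that diverges almost everywhere.

Realize its differences on $[0,1]$ as
$$u_l=\phi_l(\varrho_{n_1},\dots,\varrho_{n_{l-1}})\,\varrho_{n_l},$$
where $\varrho_n$ are the Rademacher functions and $n_1<n_2<\cdots$ are still to be chosen. Put $m_0=0$. Given $m_{l-1}$, choose $n_l$ so large that $\|P_{m_{l-1}}u_l\|_1\le2^{-l}$. This is possible because $P_{m_{l-1}}$ has finite rank and $\varrho_n\to0$ weakly. By density of the knots, choose $m_l>m_{l-1}$ with $\|P_{m_l}u_l-u_l\|_1\le2^{-l}$.

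Put $e_l=(P_{m_l}-P_{m_{l-1}})u_l$, and $g_n=P_n(e_1+\dots+e_l)$ for $n\le m_l$. This is a spline sequence, and it is bounded in $L^1_X$ by Shadrin's theorem. Give the block $m_{l-1}<n\le m_l$ the $l$th multiplier of the divergent martingale transform. Since $\sum_l\|e_l-u_l\|<\infty$ almost everywhere, this transform of $(g_n)$ diverges almost everywhere.
\end{proof}

Part 1 used only the properties of $T_m$ listed in Lemma \ref{lem:decomp}. This allows signs to be changed within a single step, and gives the following extension of the main theorem of \cite{PasMulti}.

\begin{cor}
Let $(\psi_j)$ be one of the multivariate orthonormal spline systems constructed in \cite[Section 3]{PasMulti}, for arbitrary partitions, and let $X$ be UMD. For $|a_j|\le1$ the operator
$$f\mapsto\sup_n\Big\|\sum_{j\le n}a_j\psi_j\int f\psi_j\Big\|$$
is of weak type $(1,1)$ on $L^1_X$ and bounded on $L^p_X$ for $1<p<\infty$. The constants do not depend on the partitions.
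\end{cor}
\begin{proof}
The block of functions belonging to the $m$th knot in the first coordinate has the form $f_m\otimes\psi'_j$, with tensor splines $\psi'_j$. It is shown in \cite[Section 3]{PasMulti} that there are cells $\prod J_\nu$, each used for boundedly many $j$, with
$$|\psi_j'|\lesssim\prod_{\nu\ge2}q^{d_m(I_\nu,J_\nu)}\frac{|J_\nu|^{1/2}}{|[I_\nu,J_\nu]|}\quad\text{on }\prod I_\nu ,$$
possibly with a larger $q<1$. For any three intervals, $|J|/(|[I,J]|\,|[I',J]|)\le2/|[I,I']|$. Hence $\sum_j|\psi'_j(x')\psi'_j(y')|$ satisfies \eqref{eq:kernel} with $\rho=q^{1/2}$, up to a constant. Part 1 therefore applies to the sums over complete blocks, with $T_m$ the operator with kernel $\sum_ja_j\psi'_j(x')\psi'_j(y')$.

By the same kernel estimate and \eqref{eq:ff}, an incomplete block is dominated pointwise by the maximal function of \cite{PasTensor}, applied to $\|f\|$. That maximal function is of weak type $(1,1)$ and bounded on $L^\infty$.
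\end{proof}

\begin{rem}
For $X=\bR$, inequality \eqref{eq:strong} fails at $r=2$ for every dense knot sequence. It fails for sums of independent signs \cite{Qian}, and the construction in Part 2 reproduces these with arbitrarily small errors.
\end{rem}

\begin{rem}
For $X=\bR$, averaging \eqref{eq:weak} over random signs and using the Paley-Zygmund inequality shows that the square function $(\sum_n|g_n-g_{n-1}|^2)^{1/2}$ is also of weak type $(1,1)$, for arbitrary grids and in every dimension.
\end{rem}

\end{document}
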